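\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathrel{\mathscr{D}}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sgn}{sgn}

\title{AF inverse monoids and the exact range of co-ordinatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Scott co-ordinatized every countable MV-algebra by an AF inverse monoid.
We determine how far their theorem extends, where AF now means a directed union of finite direct products of finite symmetric inverse monoids.
It holds for all simple MV-algebras, whatever their cardinality.
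It fails for an MV-algebra of cardinality $\aleph_{2}$, so that the known bound $\aleph_{1}$ is optimal, and we find its exact range in every variety of MV-algebras.
We also construct an effect algebra with the refinement property, of cardinality $\aleph_{1}$, that is not co-ordinatized by any Boolean inverse monoid.
This cardinality is again the least possible.
\end{abstract}
\maketitle

\section{Introduction}

The $\mathscr{D}$-classes of a Boolean inverse monoid can be added whenever they have orthogonal representatives, and in good cases they form an MV-algebra, which the monoid is said to co-ordinatize.
Guided by Mundici's work on AF $C^{\ast}$-algebras \cite{Mundici}, Lawson and Scott \cite{LS} proved that every countable MV-algebra arises in this way from an AF inverse monoid, that is, from a direct limit of finite direct products of finite symmetric inverse monoids.
They asked what happens in uncountable cardinalities, and what happens for effect algebras.

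The best answers so far are in Wehrung's monograph \cite{W17}.
He showed that every MV-algebra is co-ordinatized by some Boolean inverse monoid \cite[Theorem~5.2.10]{W17}, and that the monoid can be taken to be AF when the algebra has at most $\aleph_{1}$ elements \cite[Chapter~5]{W17}.
His work also shows that effect algebras with the refinement property can be co-ordinatized if they are countable \cite[Theorem~4.8.9]{W17}, but not always if they have cardinality $\aleph_{2}$ \cite{W98,W17}.
The latter counterexamples cannot be MV-algebras, by the first of these results.
Two gaps therefore remain.
Is every MV-algebra co-ordinatized by an AF inverse monoid?
Can effect algebras with refinement be co-ordinatized in cardinality $\aleph_{1}$?

We close both gaps, working throughout in ZFC.
On the positive side, we prove that {\em every simple MV-algebra is co-ordinatized by an AF inverse monoid} (Theorem~\ref{the:simple}).
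This covers the standard MV-algebra $[0,1]$, which the bound $\aleph_{1}$ reaches only under the continuum hypothesis.
Our main theorem (Theorem~\ref{the:main}) says that {\em all MV-algebras of cardinality at most $\kappa$ are co-ordinatized by AF inverse monoids if, and only if, $\kappa \leq \aleph_{1}$}.
The threshold is the same in every variety of MV-algebras, except in the finitely generated varieties, where there is no restriction at all.
The obstruction comes from the signs of permutations and from the Fano plane.
Finally, we show that {\em some effect algebra with refinement of cardinality $\aleph_{1}$ has no co-ordinatization whatever} (Theorem~\ref{the:effect}).
It follows that Wehrung's realization of countable conical refinement monoids as type monoids fails at $\aleph_{1}$, even for cancellative monoids.
This contrasts with Dobbertin's representation of such monoids by measures on Boolean algebras \cite{Dobbertin}, which does hold at $\aleph_{1}$.

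Several of our tools have a history.
The use of free set theorems to obtain counterexamples in this area is due to Wehrung \cite{W98}, and both of our examples are modelled on the condensates of Gillibert and Wehrung \cite{GW}.
The free set lemma we need is a form of a theorem of Hajnal and M\'at\'e \cite{HM}.
Our sign map is the counterpart of the signature map on full groups studied by Matui \cite{Matui}.

\section{Basic definitions}

In this section, we fix terminology and record the elementary or known results on co-ordinatization that we shall need.
All our algebras have $0 \neq 1$.

\subsection{Boolean inverse monoids}

We follow the terminology of \cite{LS}.
An inverse monoid with zero $S$ is {\em Boolean} if its idempotents $E(S)$ form a Boolean algebra, compatible pairs have joins, and multiplication distributes over these joins.
We write $\dom(a) = a^{-1}a$ and $\ran(a) = aa^{-1}$, and $\bar{e}$ for the complement of an idempotent $e$.
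For idempotents, $e \D f$ means that $e = \dom(a)$ and $f = \ran(a)$ for some $a$.
Two elements are {\em orthogonal} if their domains have product zero and so do their ranges; they then have a join.
A {\em subalgebra} is an inverse submonoid closed under compatible joins and under complements of idempotents.

A {\em semisimple} inverse monoid is a finite direct product $I_{n_{1}} \times \ldots \times I_{n_{k}}$ of finite symmetric inverse monoids.
Each of its idempotents has a vector of {\em ranks} in $\Z^{k}$, which determines its $\mathscr{D}$-class.
We call a Boolean inverse monoid {\em AF} if each finite subset lies in a semisimple subalgebra.
These subalgebras then form a directed family.
{\em We do not require countability.}
The countable AF inverse monoids are those of \cite{LS,LS2}, and the general ones are called locally matricial in \cite{W17}.

\subsection{Effect algebras and MV-algebras}

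A partially ordered abelian group $G$ has {\em interpolation} if, whenever $a_{1},a_{2} \leq b_{1},b_{2}$, there is an element $c$ with $a_{1},a_{2} \leq c \leq b_{1},b_{2}$.
If $u$ is an order unit of such a group, then the interval $[0,u]$, with the partial addition inherited from $G$, is an effect algebra with the refinement property.
All such effect algebras arise in this way, by a theorem of Ravindran \cite[Theorem~1.7.17]{DP}.
The MV-algebras are the intervals for which $G$ is lattice-ordered, or an {\em $l$-group}, and their quotients correspond to the quotients of $G$ by $l$-ideals \cite{Mundici,CDM}.
The simple MV-algebras are the algebras $G \cap [0,1]$, where $G$ is a subgroup of $\mathbb{R}$ containing $1$ \cite[Theorem~3.5.1]{CDM}.

{\em Chang's algebra} is the interval $[0,(1,0)]$ in the lexicographically ordered group $\Z^{2}$.
The variety it generates contains the interval $[0,(1,0,\ldots,0)]$ of the lexicographically ordered group $\Z^{n}$, for every $n$ \cite{DL}.
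By Komori's classification \cite{Komori}, \cite[Chapter~8]{CDM}, a variety of MV-algebras either contains Chang's algebra or is generated by finitely many finite chains.
In the second case we call it {\em finitely generated}.
Its members are then {\em locally finite}, meaning that their finitely generated subalgebras are finite.

\subsection{Co-ordinatization}

Orthogonal joins induce a partial addition on $E(S)/\mathscr{D}$.
We say that $S$ {\em co-ordinatizes} $[0,u]$ if this partial algebra is isomorphic to $[0,u]$.
Equivalently, there is a function $\mu \colon E(S) \rightarrow [0,u]$ such that:
\begin{itemize}
\item[(C1)] $\mu(1) = u$, and $\mu(e \vee f) = \mu(e) + \mu(f)$ whenever $ef = 0$.
\item[(C2)] $\mu(e) = \mu(f)$ if, and only if, $e \D f$.
\item[(C3)] If $0 \leq g \leq \mu(e)$, then $g = \mu(f)$ for some $f \leq e$.
\end{itemize}
We call $\mu(e)$ the {\em type} of $e$.
Only $0$ has type $0$.
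It follows that $e \D f \leq e$ implies $e = f$, and that $e \D f$ implies $\bar{e} \D \bar{f}$.
Thus $S$ is automatically a Foulis monoid whose poset of principal ideals is $[0,u]$, and our definition agrees with that of \cite{LS}.
If $S$ can be chosen to be AF, we say that $[0,u]$ is {\em AF co-ordinatizable}.

\begin{lemma}\label{lem:quotient}
A quotient of an AF co-ordinatizable MV-algebra is AF co-ordinatizable.
\end{lemma}
\begin{proof}
Let the AF monoid $S$ co-ordinatize $[0,u] \subseteq G$ and let $J$ be a proper $l$-ideal of $G$.
For each semisimple subalgebra $T$, obtain $T'$ by discarding those factors whose idempotent atoms have type in $J$.
If $T \subseteq T_{1}$, then an idempotent of $T$ has type in $J$ exactly when all the atoms of $T_{1}$ beneath it do.
The inclusion therefore induces an embedding $T' \rightarrow T_{1}'$.
The direct limit $S'$ of the $T'$ is AF, it is an image of $S$, and $\mu$ induces a function $E(S') \rightarrow G/J$ which satisfies (C1) and is constant on $\mathscr{D}$-classes.

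If $\mu(e) - \mu(f) \in J$, choose $e_{0} \leq e$ and $f_{0} \leq f$ of type $\mu(e) \wedge \mu(f)$.
These are $\mathscr{D}$-related and have the same images in $S'$ as $e$ and $f$.
This gives (C2).
If $0 \leq g \leq \mu(e)$ modulo $J$, then $g$ is congruent to $(g \vee 0) \wedge \mu(e)$, which gives (C3).
\end{proof}

\subsection{Co-ordinatizing small and locally finite MV-algebras}

The next result is Wehrung's \cite[Chapter~5]{W17}, and its ring-theoretic counterpart is due to Goodearl and Handelman \cite{GH}.
We recall the proof, since it supplies one direction of our main theorem.

\begin{proposition}\label{prop:small}
Every MV-algebra of cardinality at most $\aleph_{1}$ is AF co-ordinatizable.
\end{proposition}
\begin{proof}
Let the algebra be $[0,u] \subseteq G$.
By a {\em piece} we mean a semisimple monoid $T$ with a function $\mu \colon E(T) \rightarrow [0,u]$ that satisfies (C1), is constant on $\mathscr{D}$-classes and vanishes only at $0$.
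Through ranks, it determines a positive homomorphism $\Z^{k} \rightarrow G$.
Now $G$ is a direct limit of groups $\Z^{m}$ with the product order \cite{EHS}.
So finitely many such homomorphisms factor positively through a single one $\Z^{m} \rightarrow G$, in such a way that finitely many prescribed inequalities valid in $G$ already hold in $\Z^{m}$.
In particular, we may arrange that the identities of the pieces have a common image.
We may delete the co-ordinates that are killed in $G$ and those at which this image vanishes.
Moreover, positive unit-preserving maps between groups of ranks lift to morphisms of semisimple monoids, uniquely up to conjugation by a unit \cite[Section~3]{LS}.
This yields two facts.
\begin{itemize}
\item[(a)] Two extensions of a piece can be amalgamated over it.
\item[(b)] Each piece $T$ has an extension which contains an idempotent of any one prescribed type and in which, for all $e,f \in E(T)$ with $\mu(e) \leq \mu(f)$, we have $e \D f' \leq f$ for some $f'$.
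\end{itemize}
There is a lattice of cardinality $\aleph_{1}$ in which all principal ideals are finite and each element has at most two lower covers \cite{Ditor}.
Label its elements by the elements of $[0,u]$, using them all.
Construct a direct system of pieces over this lattice by induction, starting from $I_{1}$.
At each element, first amalgamate the pieces at its lower covers over the piece at their meet, and then apply (b) with the label as the prescribed type.
The direct limit satisfies (C1)--(C3).
\end{proof}

In the locally finite case, exchanges of intervals give a functorial construction.
This is in the spirit of the translations used in \cite[Chapter~5]{W17}.

\begin{proposition}\label{prop:lf}
Every locally finite MV-algebra is AF co-ordinatizable.
\end{proposition}
\begin{proof}
Let $I_{n}$ act on $[0,1)$ by translating the intervals $[k/n,(k+1)/n)$, so that $I_{n} \subseteq I_{m}$ when $n \mid m$.
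A finite MV-algebra $A$ is the direct product of the chains $\phi(A) = \frac{1}{n(\phi)}\Z \cap [0,1]$, where $\phi$ runs over the homomorphisms $A \rightarrow [0,1]$.
It is co-ordinatized by $T(A) = \prod_{\phi} I_{n(\phi)}$, with types given by Lebesgue measure in each factor.
An inclusion $A \subseteq A'$ induces the embedding $T(A) \rightarrow T(A')$ that sends $(a_{\phi})_{\phi}$ to $(a_{\psi|A})_{\psi}$.
These embeddings preserve types and are compatible with composition.
Now take the direct limit over all finite subalgebras.
\end{proof}

\section{AF inverse monoids}

We first construct some uncountable AF inverse monoids by adjoining idempotents to a countable one.
We then describe the invariant that will limit all constructions of AF monoids.

\subsection{Co-ordinatizing simple MV-algebras}

Our aim here is the following.

\begin{theorem}\label{the:simple}
Every simple MV-algebra is AF co-ordinatizable.
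\end{theorem}

Let the algebra be $G \cap [0,1]$, where $1 \in G \subseteq \mathbb{R}$.
We may assume that $G$ is uncountable.
Choose an irrational $\theta \in G$ and put $G_{0} = G \cap (\Q + \Q\theta)$, a countable dense subgroup of $\mathbb{R}$.
Then $(G_{0},1)$ is the dimension group of a Bratteli diagram \cite{EHS}, \cite[Section~4]{LS}.
Each vertex $v$ represents an element $w(v) > 0$ of $G_{0}$.

Let $Y_{v}$ be the compact space of infinite paths that start at $v$, and write $X$ for this space when $v$ is the root.
The letters $p,q$ denote finite paths from the root.
There is a Borel probability measure $\nu$ on $X$ with $\nu(pY_{v}) = w(v)$ whenever $p$ ends at $v$.
For a Borel set $B \subseteq Y_{v}$, put $\nu(B) = \nu(pB)$; this does not depend on $p$.
For $f \colon X \rightarrow \Z$, let $\Sigma_{n}f(x)$ be the sum of the values of $f$ over all paths that agree with $x$ from level $n$ onwards.
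That $G_{0}$ is the dimension group of the diagram means the following:
the integrals of the continuous functions $f \colon X \rightarrow \Z$ make up $G_{0}$, and for such functions
\begin{equation}\label{eq:positive}
\int f \, d\nu \geq 0 \quad \Longrightarrow \quad \Sigma_{n}f \geq 0 \mbox{ for all large } n.
\end{equation}

Let $\B$ be a Boolean algebra of Borel subsets of $X$ containing the clopen sets.
Let $M(\B)$ be the additive group generated by the characteristic functions of its members, and let $G(\B)$ be the group of their integrals.
We call $\B$ {\em admissible} if:
\begin{itemize}
\item[(A1)] $pB \in \B$ implies $qB \in \B$, whenever $p,q$ end at $v$ and $B \subseteq Y_{v}$.
\item[(A2)] The boundary of each member of $\B$ is null.
\item[(A3)] If $f \in M(\B)$ has integral $0$, then $\Sigma_{n}f = 0$ for all large $n$.
\end{itemize}
Let $S(\B)$ consist of the partial bijections of $X$ that are finite orthogonal joins of maps $pB \rightarrow qB$, $py \mapsto qy$, where $p,q$ end at the same vertex and $pB \in \B$.
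We identify its idempotents with the members of $\B$.

\begin{lemma}\label{lem:admissible}
If $\B$ is admissible, then $S(\B)$ is an AF inverse monoid and co-ordinatizes $G(\B) \cap [0,1]$ by means of $\nu$.
\end{lemma}
\begin{proof}
We first extend (\ref{eq:positive}) to all $f \in M(\B)$.
By (A3), we may suppose that $\int f > 0$.
Let $f_{k}(x)$ be the minimum of $f$ on the cylinder of length $k$ containing $x$.
Then $f_{k}$ is continuous, $f_{k} \leq f$, and $f_{k} \rightarrow f$ boundedly and almost everywhere, by (A2).
So $\int f_{k} > 0$ for some $k$, and $\Sigma_{n}f \geq \Sigma_{n}f_{k} \geq 0$ for large $n$.

Suppose that finitely many elements of $S(\B)$ and $M(\B)$ are given, and let $n$ be large.
By (A1), for each vertex $v$ of level $n$ we may partition $Y_{v}$ into finitely many non-empty sets $B$, with all $pB \in \B$, so that the given functions are constant on each $pB$ and the given partial bijections are joins of the maps $pB \rightarrow qB$.
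The orthogonal joins of these maps form a semisimple monoid with one factor for each pair $(v,B)$.
Thus $S(\B)$ is AF.

The ranks of an idempotent $C$ of this semisimple monoid are the values of $\Sigma_{n}1_{C}$.
Hence (A3) gives (C2), and (C1) is clear.
If $0 \leq \int f \leq \nu(C)$, then $0 \leq \Sigma_{n}f \leq \Sigma_{n}1_{C}$ for large $n$.
So there is an idempotent beneath $C$ whose ranks are the values of $\Sigma_{n}f$.
Its measure is $\int f$, which proves (C3).
\end{proof}

We shall enlarge the algebra of clopen sets in transfinitely many steps, reserving a separate null set for the new boundary points at each step.

Choose elements $x_{\alpha} \in G$, for $\alpha < \kappa \leq 2^{\aleph_{0}}$, that form a basis of $\Q G$ modulo $\Q G_{0}$.
Put $G_{\alpha} = G \cap (\Q G_{0} + \sum_{\beta < \alpha} \Q x_{\beta})$.
This is a continuous chain with $G_{\kappa} = G$, and each $G_{\alpha+1}/G_{\alpha}$ is isomorphic to a non-zero subgroup of $\Q$.

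Given a vertex $v$ and a number $N$, density provides $g \in G_{0}$ with $0 < Ng \leq w(v)$.
These inequalities hold at some level of the diagram, and so some vertex receives at least $N$ paths from $v$.
After telescoping, we may therefore fix vertices $v_{n}$ of level $n$, for $n \geq 0$, and two disjoint sets $L_{n}^{0}$, $L_{n}^{1}$, each consisting of $n+2$ edges from $v_{n}$ to $v_{n+1}$.
Choose binary sequences $c_{\alpha}$, for $\alpha < \kappa$, any two of which differ infinitely often.
Let $Z_{\alpha}$ be the set of paths that use an edge of $L_{n}^{c_{\alpha}(n)}$ for all large $n$.
The sets $Z_{\alpha}$ are pairwise disjoint.
They are null because $(n+2)w(v_{n+1}) \leq w(v_{n})/2$.

By Lemma~\ref{lem:admissible}, the case $\alpha = \kappa$ of the next result proves Theorem~\ref{the:simple}.

\begin{proposition}
There is an increasing chain of admissible algebras $\B_{\alpha}$, for $\alpha \leq \kappa$, such that $G(\B_{\alpha}) = G_{\alpha}$ and the boundary of each member of $\B_{\alpha}$ is covered by countably many sets $Z_{\beta}$ with $\beta < \alpha$.
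\end{proposition}
\begin{proof}
Start with the clopen sets and take unions at limit ordinals.
Suppose that $\B_{\alpha}$ has been constructed.
Write $G_{\alpha+1}/G_{\alpha}$ as the union of an increasing sequence of infinite cyclic groups.
By repeating terms, we may assume that the index $m_{n}$ of the $n$th group in its successor is at most $n+1$.
Choose representatives $y_{n}$ of generators with $y_{n} \equiv m_{n}y_{n+1}$ modulo $G_{\alpha}$.
Since $G_{0}$ is dense, we may choose them in turn so that
$$0 < y_{n} < w(v_{n+1}) \quad \mbox{and} \quad m_{n}y_{n+1} \leq y_{n}/2.$$
By (C3) for $S(\B_{\alpha})$, there are sets $A_{n} \subseteq Y_{v_{n+1}}$ with $pA_{n} \in \B_{\alpha}$ and $\nu(A_{n}) = y_{n} - m_{n}y_{n+1}$.

List $L_{n}^{c_{\alpha}(n)}$ as $e_{n,0}, \ldots, e_{n,n+1}$.
Let $B_{n} \subseteq Y_{v_{n}}$ be the union of the pairwise disjoint sets
$$e_{n,j_{n}} \ldots e_{k-1,j_{k-1}}e_{k,0}A_{k}, \qquad k \geq n, \quad 1 \leq j_{i} \leq m_{i}.$$
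The sum of their measures telescopes to give $\nu(B_{n}) = y_{n}$, and
\begin{equation}\label{eq:recursion}
B_{n} = e_{n,0}A_{n} \sqcup e_{n,1}B_{n+1} \sqcup \ldots \sqcup e_{n,m_{n}}B_{n+1}.
\end{equation}
Let $M$ be the group generated by $M(\B_{\alpha})$ and all the functions $1_{pB_{n}}$, where $p$ ends at $v_{n}$.
By (\ref{eq:recursion}), each $f \in M$ can be written, for every large $k$, as
\begin{equation}\label{eq:expansion}
f = h_{k} + \sum_{q} r_{q}1_{qB_{k}}, \qquad h_{k} \in M(\B_{\alpha}), \quad r_{q} \in \Z,
\end{equation}
where $q$ runs over the paths ending at $v_{k}$.

We claim that $M$ is a ring.
The sets $qB_{k}$, for fixed $k$, are disjoint, so it is enough to show that $h1_{pB_{n}} \in M$ for $h \in M(\B_{\alpha})$.
Let $K$ be the set of paths $pe_{n,j_{n}}e_{n+1,j_{n+1}}\ldots$ with $1 \leq j_{i} \leq m_{i}$ for all $i$.
This is a compact subset of $Z_{\alpha}$, and so $h$ is continuous at each of its points.
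Hence, for large $k$, the function $h$ is constant on each cylinder of length $k$ that meets $K$.
When $1_{pB_{n}}$ is expanded by (\ref{eq:recursion}), all the sets $qB_{k}$ that occur lie in such cylinders.
The claim follows.

Thus $\B_{\alpha+1} = \{C \colon 1_{C} \in M\}$ is a Boolean algebra, $M(\B_{\alpha+1}) = M$ and $G(\B_{\alpha+1}) = G_{\alpha+1}$.
Condition (A1) follows from (\ref{eq:expansion}), on taking $k$ larger than the length of the prefixes being exchanged.
Near any point outside $K$, the function $1_{pB_{n}}$ agrees with one of the countably many functions $h_{k}$ in its expansions.
This proves the assertion about boundaries, and with it (A2).
Finally, suppose that the function (\ref{eq:expansion}) has integral $0$.
Since $y_{k}$ has infinite order modulo $G_{\alpha}$, we get $\sum_{q} r_{q} = 0$ and $\int h_{k} = 0$.
Then $\Sigma_{n}f = \Sigma_{n}h_{k} = 0$ for large $n$, which is (A3).
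\end{proof}

\subsection{Signs and halvings}

Throughout this subsection, $S$ is an AF inverse monoid that co-ordinatizes an interval $[0,u]$ in an $l$-group $H$ by means of $\mu$.
Recall that $l$-groups are torsion-free.
If $a^{2} = 0$, then $\dom(a)$ and $\ran(a)$ are orthogonal, and we call $a$ a {\em halving} of the idempotent $e = \dom(a) \vee \ran(a)$.
In this case, $\hat{a} = a \vee a^{-1} \vee \bar{e}$ is a unit whose square is $1$.
By (C2) and (C3), an idempotent has a halving precisely when its type lies in $2H$.

\begin{lemma}\label{lem:sign}
There is a homomorphism $\sgn$ from the group of units of $S$ to $H/2H$ such that $\sgn(\hat{a}) = \mu(\dom(a)) + 2H$ whenever $a^{2} = 0$.
\end{lemma}
\begin{proof}
Let $T = I_{n_{1}} \times \ldots \times I_{n_{k}}$ be a semisimple subalgebra, and let $\tau_{i}$ be the type of an idempotent atom in its $i$th factor.
For a unit $g = (g_{1}, \ldots, g_{k})$ of $T$, put
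\begin{equation}\label{eq:sign}
\sgn_{T}(g) = \sum_{g_{i} \text{ odd}} \tau_{i} + 2H.
\end{equation}
This is a homomorphism, and it has the stated value on $\hat{a}$ when $a \in T$.
Such elements $\hat{a}$ generate the group of units of $T$.
So if $T \subseteq T'$, then $\sgn_{T'}$ extends $\sgn_{T}$.
\end{proof}

\begin{lemma}
Let $a$ and $b$ be halvings of the same idempotent $e$.
Then there is a unit $g \geq \bar{e}$ such that $gag^{-1} = b$, and $\sgn(g)$ is the same for all such units.
\end{lemma}
\begin{proof}
Since $H$ is torsion-free, $\dom(a)$ and $\dom(b)$ have the same type.
Choose $h$ with domain $\dom(a)$ and range $\dom(b)$, and put $g = h \vee bha^{-1} \vee \bar{e}$.
This is a unit and $ga = bh = bg$.

Two choices of $g$ differ by a unit $k \geq \bar{e}$ that commutes with $a$.
Work in one factor of a semisimple subalgebra containing $k$ and $a$.
There $k$ induces a permutation of the domain of $a$ and a permutation of its range.
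These are conjugate by $a$, and $k$ fixes all other letters.
Thus $k$ is even in every factor.
\end{proof}

We denote this common value in $H/2H$ by $\delta(a,b)$.

\begin{lemma}\label{lem:delta}
Let $a,b,c$ be halvings of $e$.
\begin{enumerate}
\item $\delta(a,a) = 0$, $\delta(a,b) = \delta(b,a)$ and $\delta(a,c) = \delta(a,b) + \delta(b,c)$.
\item If $a',b'$ are halvings of an idempotent orthogonal to $e$, then
$$\delta(a \vee a', b \vee b') = \delta(a,b) + \delta(a',b').$$
\item $\delta(sas^{-1},sbs^{-1}) = \delta(a,b)$ for every unit $s$.
\item $\delta(a,b)$ has a representative in $[0,\mu(e)]$.
\item If $t^{2} = 0$ and $\dom(t) = e$, then $\delta(a \vee tat^{-1}, t) = \mu(\dom(a)) + 2H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1), (2) and (3) follow by inverting, multiplying and conjugating the units that define $\delta$.

(4) A unit $g \geq \bar{e}$ can be odd only in factors where $e$ is non-zero.
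The sum in (\ref{eq:sign}) is therefore at most $\mu(e)$.

(5) The idempotent $\dom(t) \vee \ran(t)$ is the orthogonal join of $p = \dom(a)$, $q = \ran(a)$, $tpt^{-1}$ and $tqt^{-1}$.
The element $h = ta^{-1}$ has domain $q$ and range $tpt^{-1}$.
Conjugation by $\hat{h}$ takes $a$ to $tp$, and takes $tat^{-1}$ to $tq$.
It therefore takes $a \vee tat^{-1}$ to $t$.
By Lemma~\ref{lem:sign}, the sign of $\hat{h}$ is the class of $\mu(q) = \mu(p)$.
\end{proof}

Part (5) expresses the fact that transposing a $2 \times 2$ array is an odd permutation of its entries.

\section{Proof of the main theorem}

In this section, we establish the following.

\begin{theorem}[Range of co-ordinatization]\label{the:main}
Let $\mathscr{V}$ be a non-trivial variety of MV-algebras and let $\kappa$ be an infinite cardinal.
The following are equivalent.
\begin{enumerate}
\item Every algebra in $\mathscr{V}$ of cardinality at most $\kappa$ is AF co-ordinatizable.
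\item The free algebra of $\mathscr{V}$ on $\kappa$ generators is AF co-ordinatizable.
\item Either $\kappa \leq \aleph_{1}$ or $\mathscr{V}$ is finitely generated.
\end{enumerate}
In particular, the free MV-algebra on $\aleph_{2}$ generators is not co-ordinatized by any AF inverse monoid.
\end{theorem}

The cardinal $\aleph_{2}$ enters only through the next lemma; compare \cite{HM}.

\begin{lemma}\label{lem:free}
Let $F(\alpha,\beta)$ be a finite subset of $\omega_{2}$ for all $\alpha,\beta < \omega_{2}$, and let $n \geq 1$.
Then there are distinct ordinals $\alpha_{1}, \ldots, \alpha_{n}, \beta_{1}, \ldots, \beta_{n} < \omega_{2}$ such that each $F(\alpha_{k},\beta_{l})$ contains none of them, except possibly $\alpha_{k}$ and $\beta_{l}$.
\end{lemma}
\begin{proof}
For each $\beta$ with $\omega_{1} \leq \beta < \omega_{2}$, there is an integer $m$ such that $|F(\alpha,\beta)| \leq m$ for infinitely many $\alpha < \omega_{1}$.
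One value of $m$ serves for $\aleph_{2}$ ordinals $\beta$.
Fix $N > n^{2} + 2n^{3}m$ and, for each of these $\beta$, choose a set of $N$ such ordinals $\alpha$.
As $\omega_{1}$ has only $\aleph_{1}$ finite subsets, some set is chosen infinitely often.
We obtain disjoint $N$-element sets $A$ and $B$ such that $|F(\alpha,\beta)| \leq m$ on $A \times B$.

Choose the $\alpha_{k} \in A$ and $\beta_{l} \in B$ independently and uniformly at random.
The probability of a repetition is at most $n^{2}/N$.
The probability that $F(\alpha_{k},\beta_{l})$ contains a specified one of the other $2n-2$ choices is at most $m/N$.
So the probability of failure is at most $(n^{2} + 2n^{3}m)/N < 1$.
\end{proof}

We now describe the example.
Put $V = \mathbb{F}_{2}^{3}$.
Its seven subspaces of dimension one are the {\em points} of the Fano plane, and its seven subspaces of dimension two are the {\em lines}.
We identify a point with its non-zero vector, and that vector with a non-empty subset of $\{1,2,3\}$, written without brackets.
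One line, which we call $L_{0}$, has the points $12$, $13$, $23$.
Each of the other six has points $p$, $q$, $p \cup q$, where $p$ and $q$ are disjoint.

Let $\Gamma$ be a countable totally ordered abelian group with order unit $u$.
Suppose that there are a homomorphism $\pi \colon \Gamma \rightarrow V$ and positive elements $\gamma_{1},\gamma_{2},\gamma_{3}$, mapped by $\pi$ to the standard basis, such that
$$\pi(u) = 0 \quad \mbox{and} \quad 4\gamma_{1} + 2\gamma_{2} + 2\gamma_{3} \leq u.$$
Here are two possible choices.
\begin{itemize}
\item[(a)] $\Gamma = \Z^{4}$, ordered lexicographically, with standard basis $u,\gamma_{1},\gamma_{2},\gamma_{3}$.
\item[(b)] $\Gamma \subseteq \mathbb{R}$ is generated by $\gamma_{1} = 1$, $\gamma_{2} = \sqrt{2}$, $\gamma_{3} = \sqrt{3}$, and $u = 12$.
\end{itemize}
Let $I$ be the set of pairs $i = (W,\alpha)$, where $W$ is a point or a line and $\alpha < \omega_{2}$.
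We write $W_{i} = W$, and call $i$ a {\em point index} or a {\em line index} accordingly.
Let $H$ be the group of all functions $f$ from the power set of $I$ to $\Gamma$ such that:
\begin{itemize}
\item[(H1)] There is a finite set $F \subseteq I$, called a {\em support} of $f$, with $f(\xi) = f(\xi \cap F)$ for all $\xi \subseteq I$.
\item[(H2)] $\pi(f(\xi)) \in \sum_{i \in \xi} W_{i}$ for all $\xi \subseteq I$.
\end{itemize}
Since $\Gamma$ is totally ordered, $H$ is an $l$-group under the pointwise operations.
It contains the constant functions with values in $\ker \pi$, and the constant $u$ is an order unit.
Let $A(\Gamma)$ be the MV-algebra $[0,u]$ of $H$.
Its cardinality is $\aleph_{2}$.

\begin{proposition}\label{prop:fano}
The MV-algebra $A(\Gamma)$ is not AF co-ordinatizable.
\end{proposition}
\begin{proof}
Suppose that an AF monoid $S$ co-ordinatizes it by means of $\mu$.

{\em Step 1: choosing halvings.}
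For $i \in I$, let $b_{i}(\xi)$ be $1$ if $i \in \xi$ and $0$ otherwise.
Choose an idempotent $z_{i}$ of type $b_{i}u$.
For any $a \in S$, the domains of $z_{i}a\bar{z}_{i}$ and $\bar{z}_{i}az_{i}$ have types beneath both $b_{i}u$ and $(1-b_{i})u$.
These elements are therefore zero, and so $z_{i}$ is central.
For an idempotent $e$, we have $\mu(ez_{i}) \leq b_{i}u$ and $\mu(e\bar{z}_{i}) \leq (1-b_{i})u$, whence $\mu(ez_{i}) = b_{i}\mu(e)$.

Choose orthogonal idempotents $e_{1},e_{2},e_{3},e_{4}$ of constant types $2\gamma_{1},2\gamma_{2},2\gamma_{3},2\gamma_{1}$.
Choose $t$ with domain $e_{1}$ and range $e_{4}$, and put $s = \hat{t}$.
For a point $p$, put $e_{p} = \bigvee_{k \in p} e_{k}$ and $\gamma_{p} = \sum_{k \in p} \gamma_{k}$.
If $p \in W_{i}$, then $b_{i}\gamma_{p} \in H$ and $\mu(e_{p}z_{i}) = 2b_{i}\gamma_{p}$.
In this case, we fix a halving $a_{i,p}$ of $e_{p}z_{i}$.

If $i$ is an index of the point $p$ and $j$ is an index of a line through $p$, choose a representative $f_{ij} \in H$ of
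$$\delta(a_{i,p}z_{j}, \; a_{j,p}z_{i}).$$
For each line index $j$, choose a representative $f_{j} \in H$ of
$$
\begin{array}{ll}
\delta(a_{j,p} \vee a_{j,q}, \; a_{j,p \cup q}) & \mbox{if $W_{j} \neq L_{0}$ has points $p$, $q$, $p \cup q$,}\\[3pt]
\delta(a_{j,12} \vee sa_{j,13}s, \; a_{j,23} \vee tz_{j}) & \mbox{if $W_{j} = L_{0}$.}
\end{array}
$$
In the last case, both arguments are halvings of $(e_{1} \vee e_{2} \vee e_{3} \vee e_{4})z_{j}$.
For each point index $i$ and line index $j$, let $F_{ij}$ be a finite set that supports $f_{j}$, and also $f_{ij}$ when this is defined.

{\em Step 2: choosing fourteen indices.}
Let $F(\alpha,\beta)$ consist of the second co-ordinates of the members of all the sets $F_{ij}$ for which $i$ and $j$ have second co-ordinates $\alpha$ and $\beta$, respectively.
Apply Lemma~\ref{lem:free} with $n = 7$.
We obtain a set $\xi \subseteq I$, containing exactly one index of each point and of each line, such that
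$$F_{ij} \cap \xi \subseteq \{i,j\}$$
for all point indices $i$ and line indices $j$ in $\xi$.
Suppose that $i,j \in \xi$ index a point and a line $L$ through it.
Then $W_{i} + W_{j} = L$, and so (H1) and (H2) give
\begin{equation}\label{eq:local}
\pi(f_{ij}(\xi)) \in L \quad \mbox{and} \quad \pi(f_{j}(\xi)) \in L.
\end{equation}

The map $f \mapsto \pi(f(\xi))$ induces a homomorphism $H/2H \rightarrow V$.
Write $\Delta(a,b)$ for the image of $\delta(a,b)$.
Put $z = \prod_{i \in \xi} z_{i}$.
Then $\mu(\bar{z})$ vanishes at $\xi$, so parts (2) and (4) of Lemma~\ref{lem:delta} show that $\Delta(a,b) = \Delta(az,bz)$.
For each point $p$, put $a_{p} = a_{i,p}z$, where $i$ is its index in $\xi$.
The first half of (\ref{eq:local}) says that $\Delta(a_{p},a_{j,p}z) \in L$.
By parts (1)--(3) of Lemma~\ref{lem:delta}, we may therefore replace each $a_{j,p}z$ by $a_{p}$ in the second half.
The result is
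\begin{align}
\Delta(a_{p} \vee a_{q}, \; a_{p \cup q}) &\in L \quad \mbox{if $L \neq L_{0}$ has points $p$, $q$, $p \cup q$,} \label{eq:six}\\
\Delta(a_{12} \vee sa_{13}s, \; a_{23} \vee tz) &\in L_{0}. \label{eq:seventh}
\end{align}

{\em Step 3: a parity count.}
Put $c_{p} = \bigvee_{k \in p} a_{k}$.
This is a second halving of $e_{p}z$, and so we may define $v_{p} = \Delta(a_{p},c_{p}) \in V$.
If $p$ and $q$ are disjoint, then $c_{p} \vee c_{q} = c_{p \cup q}$.
Hence the left-hand side of (\ref{eq:six}) is $v_{p} + v_{q} + v_{p \cup q}$.
On the other hand, $sc_{13}s = ta_{1}t^{-1} \vee a_{3}$.
Parts (2) and (5) of Lemma~\ref{lem:delta} now give
$$\Delta(c_{12} \vee sc_{13}s, \; c_{23} \vee tz) = \Delta(a_{1} \vee ta_{1}t^{-1}, \; tz) = \pi(\gamma_{1}).$$
Hence the left-hand side of (\ref{eq:seventh}) is $v_{12} + v_{13} + v_{23} + \pi(\gamma_{1})$.

Let $\chi_{L} \colon V \rightarrow \mathbb{F}_{2}$ be the linear functional with kernel $L$.
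Since $\pi(\gamma_{1}) \notin L_{0}$, we have shown that the sum of $\chi_{L}(v_{p})$ over the three points $p$ of $L$ is $1$ when $L = L_{0}$ and is $0$ otherwise.
Adding these seven equations, we get
$$\sum_{p} \Bigl( \sum_{L \ni p} \chi_{L} \Bigr)(v_{p}) = 1.$$
But the three functionals $\chi_{L}$ with $L \ni p$ are the non-zero elements of a two-dimensional space over $\mathbb{F}_{2}$, and so their sum is zero.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The free algebra on $\kappa$ generators has cardinality $\kappa$, so (1) implies (2).
By Propositions~\ref{prop:small} and~\ref{prop:lf}, (3) implies (1).
Suppose that (3) fails.
Then $\kappa \geq \aleph_{2}$ and $\mathscr{V}$ contains Chang's algebra.
Choose $\Gamma$ as in (a).
The algebra $A(\Gamma)$ is a subalgebra of a power of the interval $[0,u]$ of $\Gamma$, and so belongs to $\mathscr{V}$.
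It is therefore a quotient of the free algebra on $\kappa$ generators.
By Lemma~\ref{lem:quotient} and Proposition~\ref{prop:fano}, (2) fails.
\end{proof}

\section{Effect algebras}

We now drop the requirement that the monoid be AF, and the requirement that the algebra be a lattice.

\begin{theorem}\label{the:effect}
There is an effect algebra with the refinement property, of cardinality $\aleph_{1}$, that is not co-ordinatized by any Boolean inverse monoid.
\end{theorem}

Halvings are again the main tool.
This time the group has torsion, so that two halvings of the identity can have domains of different types.

\subsection{The construction}

We begin with a variant of the lexicographic order.

\begin{lemma}\label{lem:extension}
Let $Q$ be a partially ordered abelian group with interpolation and let $N$ be a convex subgroup.
Let $\rho \colon G \rightarrow Q$ be a surjective homomorphism of abelian groups with kernel $K$.
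Let $\lambda \colon G \rightarrow \Z$ be a homomorphism that is injective on $K$ and satisfies $\lambda(\rho^{-1}(N)) = \lambda(K)$.
Then
$$\{g \in G \colon \rho(g) \geq 0, \mbox{ and } \lambda(g) \geq 0 \mbox{ if } \rho(g) \in N\}$$
is the positive cone of a partial order on $G$ with interpolation.
\end{lemma}
\begin{proof}
The set is closed under addition because $N$ is convex.
If it contains both $g$ and $-g$, then $\rho(g) = 0$ and $\lambda(g) = 0$, so that $g = 0$.

Let $a_{1},a_{2} \leq b_{1},b_{2}$, and choose $c$ such that $\rho(c)$ interpolates between their images.
For $k \in K$, the element $c + k$ is an interpolant provided that $\lambda(a_{i} - c) \leq \lambda(k)$ whenever $\rho(a_{i} - c) \in N$, and $\lambda(k) \leq \lambda(b_{j} - c)$ whenever $\rho(b_{j} - c) \in N$.
For any such $i$ and $j$, we have $\rho(b_{j} - a_{i}) \in N$, and so $\lambda(a_{i} - c) \leq \lambda(b_{j} - c)$.
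All these bounds belong to $\lambda(K)$.
Hence a suitable $k$ exists.
\end{proof}

Order $R = \Q \times \Z/2\Z$ by declaring that $(r,c) > 0$ exactly when $r > 0$.
This group has interpolation: either some $a_{i}$ equals some $b_{j}$, or the density of $\Q$ applies.
Put
$$D = \{(r_{1},c_{1},r_{2},c_{2},l) \in R \times R \times \Z \colon l \equiv c_{1} + c_{2} \bmod 2\}.$$
Order $D$ by Lemma~\ref{lem:extension}, with $Q = R \times R$ under the product order, $N = 0$ and $\lambda = l$.
For $k = 1,2$, let $N_{k}$ be the convex subgroup of $D$ defined by $(r_{k},c_{k}) = 0$.
Next put
$$G = \{(g,h,m) \in D \times D \times \Z \colon m \equiv c_{1}(g) + c_{1}(h) \bmod 2\}.$$
The projection $\rho \colon G \rightarrow D \times D$ has kernel $K = \{(0,0,m) \colon m \mbox{ even}\}$.
Define
$$\lambda_{1}(g,h,m) = m \quad \mbox{and} \quad \lambda_{2}(g,h,m) = m + l(g) - l(h).$$
These maps agree on $K$.
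Also $\lambda_{k} \equiv c_{k}(g) + c_{k}(h) \bmod 2$, so that $\lambda_{k}$ is even on $\rho^{-1}(N_{k} \times N_{k})$.
Lemma~\ref{lem:extension} therefore provides three positive cones on $G$, all with interpolation.
We obtain $P_{k}$, for $k = 1,2$, from $N = N_{k} \times N_{k}$ and $\lambda_{k}$, and we obtain $P$ from $N = 0$ and $\lambda_{1}$.
Identify $g \in D$ with $(g,g,0) \in G$.
Both maps $\lambda_{k}$ vanish on $D$, and
\begin{equation}\label{eq:cones}
D^{+} \subseteq P_{k} \subseteq P \qquad (k = 1,2).
\end{equation}

Put $\Omega = (\omega_{1} \cup \{\infty\}) \times (\omega \cup \{\infty\})$.
Let $H$ be the group of functions $f \colon \Omega \rightarrow G$ such that $f(\infty,\infty) \in D$ and such that, for some finite sets $F_{1} \subseteq \omega_{1}$ and $F_{2} \subseteq \omega$,
$$f(\alpha,-) = f(\infty,-) \mbox{ for } \alpha \notin F_{1}, \qquad f(-,n) = f(-,\infty) \mbox{ for } n \notin F_{2}.$$
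Declare $f$ to be positive if, for all $\alpha < \omega_{1}$ and $n < \omega$,
$$f(\infty,\infty) \in D^{+}, \quad f(\alpha,\infty) \in P_{1}, \quad f(\infty,n) \in P_{2}, \quad f(\alpha,n) \in P.$$
By (\ref{eq:cones}), the functions with given $F_{1}$ and $F_{2}$ form an ordered subgroup isomorphic to
$$D \times (G,P_{1})^{F_{1}} \times (G,P_{2})^{F_{2}} \times (G,P)^{F_{1} \times F_{2}}.$$
So $H$, being their directed union, has interpolation.
We regard the following elements of $D$ as constant functions in $H$:
$$x = (1,0,1,0,0), \quad y = (1,1,1,1,0), \quad u = 2x = 2y, \quad w = (2,0,0,0,0).$$
Then $u$ is an order unit, $0 \leq w \leq u$, $w \in N_{2}$ and $u - w \in N_{1}$.
The interval $[0,u]$ of $H$ is an effect algebra with refinement, and its cardinality is $\aleph_{1}$.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{the:effect}]
Suppose that a Boolean inverse monoid $S$ co-ordinatizes this interval by means of $\mu$.

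{\em Step 1: two involutions.}
Choose halvings $a$ and $b$ of $1$ whose domains have types $x$ and $y$, respectively.
Put $s = a \vee a^{-1}$ and $t = b \vee b^{-1}$.
The group $W$ generated by $s$ and $t$ is countable.
It acts on $E(S)$ by conjugation, written $g \cdot e$, and preserves types.
Choose also an idempotent $v$ of type $w$.

Put $x' = (x,0,0)$ and $y' = (y,0,1)$ in $G$.
As $x$ and $y$ lie in neither $N_{1}$ nor $N_{2}$, we have $0 \leq x' \leq x$ and $0 \leq y' \leq y$ in all three orders.
For $i$ in the disjoint union of $\omega_{1}$ and $\omega$, let $\Omega_{i}$ be the set of points of $\Omega$ whose corresponding co-ordinate is $i$.
By (C3), there is an idempotent $e \leq \dom(a)$ whose type is $x'$ on $\Omega_{i}$ and $0$ elsewhere.
Put $p_{i} = e \vee s \cdot e$.
Define $q_{i}$ in the same way from $b$, $y'$ and $t$.
Then $s \cdot p_{i} = p_{i}$ and $t \cdot q_{i} = q_{i}$, and
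\begin{equation}\label{eq:pq}
\mu(p_{i}) = (u,0,0) \quad \mbox{and} \quad \mu(q_{i}) = (u,0,2) \quad \mbox{on } \Omega_{i}.
\end{equation}
Let $d_{i}$ be the symmetric difference $p_{i} \sd q_{i}$.

We shall use the following observation.
If the types of $p$ and $q$ at a point of $\Omega$ both project under $\rho$ to $(u,0)$, then the type of $p \sd q$ at that point lies in $K$.
Indeed, the projected types of $p\bar{q}$ and $q\bar{p}$ are positive and lie beneath both $(u,0)$ and $(0,u)$.
In particular, every idempotent beneath $d_{i}$ has its type in $K$ at all points of $\Omega_{i}$.

{\em Step 2: choosing a point of $\Omega$.}
Let $\alpha < \omega_{1}$, and let $k \in K$ be the value of $\mu(d_{\alpha}\bar{v})$ at $(\alpha,\infty)$.
Both $k$ and $u - w - k$ belong to $P_{1}$ and project into $N_{1} \times N_{1}$.
Hence $0 \leq \lambda_{1}(k) \leq \lambda_{1}(u - w) = 0$, and so $k = 0$.
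The same argument, with $w \in N_{2}$ and $\lambda_{2}$, shows that $\mu(d_{n}(g \cdot v))$ vanishes at $(\infty,n)$ for all $n < \omega$ and $g \in W$.

There are only countably many functions $\mu(d_{n}(g \cdot v))$.
Fix $\alpha < \omega_{1}$ outside all their sets $F_{1}$.
Then fix $n < \omega$ outside the set $F_{2}$ of $\mu(d_{\alpha}\bar{v})$.
Writing $\nu(e)$ for the value of $\mu(e)$ at $(\alpha,n)$, we have
\begin{equation}\label{eq:apart}
\nu(d_{\alpha}\bar{v}) = 0 \quad \mbox{and} \quad \nu(d_{n}(g \cdot v)) = 0 \mbox{ for all } g \in W.
\end{equation}

{\em Step 3: a parity count.}
We work in the quotient $B$ of the Boolean algebra $E(S)$ by the ideal on which $\nu$ vanishes.
The group $W$ acts on $B$ and preserves $\nu$.
Say that $e \in B$ is {\em finite of weight $k$} if $\nu(e) = (0,0,2k)$.
The finite elements form an ideal, on which the weight is additive and is a positive integer except at $0$.
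So every finite element is a join of finitely many atoms.
For a $W$-orbit $O$ of atoms and a finite element $e$, let $|e|_{O} \in \Z/2\Z$ be the parity of the total weight of the atoms of $O$ beneath $e$.
Clearly $|e \sd f|_{O} = |e|_{O} + |f|_{O}$.

By the observation in Step~1, the elements $d_{\alpha}$, $d_{n}$, $p = p_{\alpha} \sd p_{n}$ and $q = q_{\alpha} \sd q_{n}$ are finite.
The involution $s$ fixes $p$, but it fixes no atom, because it interchanges $\dom(a)$ with its complement.
It therefore pairs off the atoms of $O$ beneath $p$, and so $|p|_{O} = 0$.
Using $t$, we get $|q|_{O} = 0$.
Since $d_{\alpha} \sd d_{n} = p \sd q$, it follows that $|d_{\alpha}|_{O} = |d_{n}|_{O}$ for every orbit $O$.

By (\ref{eq:pq}), the weights of $q_{\alpha}\bar{p}_{\alpha}$ and $p_{\alpha}\bar{q}_{\alpha}$ differ by $1$.
So $d_{\alpha}$ has odd weight, and $|d_{\alpha}|_{O} = |d_{n}|_{O} = 1$ for some $O$.
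Thus there are an atom $e \leq d_{\alpha}$ and an element $g \in W$ such that $g \cdot e \leq d_{n}$.
By (\ref{eq:apart}), we have $e \leq v$, and then $g \cdot e \leq d_{n}(g \cdot v) = 0$.
This is a contradiction.
\end{proof}

The {\em type monoid} of a Boolean inverse semigroup $S$ is the universal commutative monoid of the partial algebra $E(S)/\mathscr{D}$.

\begin{corollary}
There is a cancellative conical refinement monoid of cardinality $\aleph_{1}$ that is not the type monoid of any Boolean inverse semigroup.
\end{corollary}
\begin{proof}
Take the positive cone $H^{+}$.
Every type monoid is isomorphic to $E(T)/\mathscr{D}$ for a Boolean inverse semigroup $T$ of generalized rook matrices \cite{W17}, \cite[Theorem~5.14]{Kud}.
If $H^{+}$ were of this form, and $e \in E(T)$ had type $u$, then $eTe$ would co-ordinatize $[0,u]$.
\end{proof}

Every countable conical refinement monoid is a type monoid \cite[Theorem~4.8.9]{W17}.
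The same passage to $eTe$ then co-ordinatizes every countable effect algebra with refinement.
So $\aleph_{1}$ is optimal in both the theorem and its corollary.

\section{Concluding remarks}

The two questions raised at the end of \cite{LS} now have exact answers as far as cardinality is concerned.
Arbitrary Boolean inverse monoids co-ordinatize all MV-algebras, by Wehrung's theorem.
AF inverse monoids co-ordinatize all MV-algebras up to cardinality $\aleph_{1}$ and no further.
For effect algebras with refinement, the general theorem stops at $\aleph_{0}$.

With the choice (b) of $\Gamma$, the algebra $A(\Gamma)$ is a Boolean product of countable simple MV-algebras.
Hence Theorem~\ref{the:simple} does not extend to Boolean products of simple algebras.
We do not know whether it extends to all linearly ordered MV-algebras.
Nor have we decided whether every $l$-group with order unit is the ordered $K_{0}$-group of a non-separable AF $C^{\ast}$-algebra.
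The appendix settles the analogous question over many fields, but not over $\mathbb{C}$.

\section{Appendix: locally matricial algebras}

Nothing above depends on this section.
A unital algebra over a field $\Bbbk$ is {\em locally matricial} if it is a directed union of unital subalgebras that are finite direct products of full matrix algebras over $\Bbbk$.
Every dimension group with order unit of cardinality at most $\aleph_{1}$ is the ordered $K_{0}$-group of such an algebra \cite{GH}.
Replacing signs by determinants shows that this bound can be optimal even for $l$-groups.

\begin{proposition}
Suppose that $-1$ is not a square in $\Bbbk$, and let $(H,u)$ be the $l$-group of Section~4.
Then there is no locally matricial $\Bbbk$-algebra $R$ with $(K_{0}(R),[1]) \cong (H,u)$ as ordered groups with order unit.
\end{proposition}
\begin{proof}
Suppose that there is.
Taking classes in $K_{0}$ assigns types to the idempotents of $R$, and (C1)--(C3) hold, with sums in place of orthogonal joins and equivalence of idempotents in place of $\mathscr{D}$.
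Choose a homomorphism $\theta \colon \Bbbk^{\times} \rightarrow \Z/2\Z$ with $\theta(-1) = 1$, and replace (\ref{eq:sign}) by
$$\sgn(g) = \sum_{i} \theta(\det g_{i})\tau_{i} + 2H.$$
For an inclusion with multiplicities $m_{ji}$, the new determinants are $\prod_{i} (\det g_{i})^{m_{ji}}$, and $\tau_{i} = \sum_{j} m_{ji}\tau_{j}'$.
So this is a well-defined homomorphism on the units of $R$.

A halving of $e$ is now a pair $(a,a')$ with $a = aa'a$ and $a' = a'aa'$, such that $a'a$ and $aa'$ are orthogonal and have sum $e$.
The element $a'$ plays the part of $a^{-1}$.
The formula of Lemma~\ref{lem:sign} holds because $\theta(-1) = 1$.
A unit that commutes with $a$ and $a'$, and is the identity on $1 - e$, has square determinant in each factor.
Thus $\delta$ is well-defined, and Lemma~\ref{lem:delta} holds with the same proof.
An idempotent $z_{i}$ of type $b_{i}u$ is central, because $z_{i}$ and $1 - z_{i}$ cannot both be non-zero in one factor of a matricial subalgebra.
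These are the only properties of $S$ used in the proof of Proposition~\ref{prop:fano}, which therefore yields a contradiction.
\end{proof}

\end{document}
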